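\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{parrafo}[theorem]{\unskip}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Multiplicity and blowups of radicial coverings: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

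\begin{abstract}
Let $X\to V$ be a finite radicial covering, of generic rank $d$, of an
$F$-finite regular scheme. Sulca and Villamayor described the points of
multiplicity $d$, the regular centers made of such points, and the blowups
along these centers in terms of an $\cO_V^q$-submodule of $\cO_V$. They also
attached to this module invariants that do not increase under blowups. We give
short self-contained proofs of these theorems. A comparison with hypersurfaces
replaces Rees's theorem and the theory of integral closure of ideals. The
statements on differential operators reduce to a computation with one monomial
and an inequality in codimension one. The logarithmic pointwise inequality
turns out to need no hypothesis of normal crossings.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider a regular local ring $(S,\m)$ of characteristic $p>0$, a
power $q$ of $p$, and an element $f\in\m$. The hypersurface $T^q-f=0$ covers
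$\Spec(S)$ with degree $q$, and its multiplicity at the closed point is the
order of its equation, namely $\min\{q,\nu_\m(f)\}$. So the multiplicity equals
the degree exactly when $f\in\m^q$. If $f\in P^q$ for a prime $P$ with $S/P$
regular, then the blowup at $(P,T)$ is given on the charts by the equations
$T^q-f/t^q=0$, with $t\in P$.

Sulca and Villamayor \cite{SV} extended this picture to all finite radicial
coverings $S\subset B$, which need be neither hypersurfaces nor flat. The
purpose of this note is to give a simpler proof of their theorem, and of the
theorems on invariants that accompany it. The starting point is that each
$\theta\in B$ generates a hypersurface $S[\theta]$, and the multiplicity of $B$
is at most that of $S[\theta]$ times the rank of $B$ over $S[\theta]$. So if the
multiplicity of $B$ equals its degree over $S$, the same is true of every
$S[\theta]$, where the condition can be read off from the equation.

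\subsection{Content of the Paper}

Throughout, $V$ is a Noetherian irreducible regular scheme of characteristic
$p>0$ with function field $K$. It is assumed $F$-finite, that is, $\cO_V$ is
finite over $\cO_V^p$. We fix $q=p^e$ with $e\geq1$. For a ring $R$ we write
$R^q$ for the subring of $q$-th powers, whereas for an ideal $I$ the symbol
$I^n$ is the ordinary power. The order at $x\in V$ is denoted by $\nu_x$. We
write $\Diff^i_V$ for the absolute differential operators of order $\le i$, and
$\Diff^i_{V,+}$ for those that kill $1$. Evaluating them on a subsheaf of
$\cO_V$ produces an ideal.

Let $\sM\subset\cO_V$ be a quasi-coherent $\cO_V^q$-submodule. The covering
\emph{attached} to $\sM$ is the finite homeomorphism $\delta:X\to V$ given by
the algebra $(\cO_V^q[\sM])^{1/q}$. Put $d=[K(X):K]$, let $F_d(X)$ be the set of
points of multiplicity $d$, and let $\Sing(\sM,1)$ be the zero set of
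$\Diff^{q-1}_{V,+}(\sM)$.

A \emph{center} is a regular closed subscheme $Z\subset V$. Its blowup is always
written $\pi:V_1\to V$, with exceptional divisor $H_1$. For $a\ge0$, the
\emph{$a$-transform} of $\sM$ is
\[
\sM_1^{(a)}:=\{g\in\cO_{V_1}: t^{aq}g\in\cO_{V_1}^q+\sM\cO_{V_1}^q\},
\]
where $t$ is a local equation of $H_1$. The main theorem is the following
\cite[Theorem 1.12]{SV}. As in the proof given there, $Y$ carries its reduced
structure.

\begin{theorem}\label{main}
The multiplicity of $X$ is at most $d$ at every point, and the following holds.
\begin{enumerate}
\item $\delta(F_d(X))=\{x\in V:\sM_x\subset\cO_{V,x}^q+\m_{V,x}^q\}
=\Sing(\sM,1)$.
\item For an integral closed subscheme $Y\subset X$ with image $Z\subset V$,
the following are equivalent:
\begin{enumerate}
\item $Y$ is regular and $Y\subset F_d(X)$;
\item $Z$ is regular and $\sM\subset\cO_V^q+\cI(Z)^q$.
\end{enumerate}
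\item Under these conditions, let $X_1$ be the blowup of $X$ along $Y$. Then
$\delta$ lifts to a unique morphism $\delta_1:X_1\to V_1$, and $\delta_1$ is the
covering attached to $\sM_1^{(1)}$.
\end{enumerate}
\end{theorem}

We turn to the invariants. A sequence of ideals $\cG=(\cI_1,\dots,\cI_{q-1})$ is
a \emph{$q$-differential collection} if $\Diff^j_V(\cI_i)\subset\cI_{i+j}$
whenever $i+j<q$. One sets
\[
\eta_x(\cG):=\min_{1\le i<q}\{\nu_x(\cI_i)+i\},\qquad
\cG_1^{(a)}:=\big((\cI_i\cO_{V_1}:\cI(H_1)^{aq})\big)_{1\le i<q}.
\]
The basic example is $\cG(\sM):=(\Diff^i_{V,+}(\sM))_{1\le i<q}$, for which we
write $\eta_x(\sM):=\eta_x(\cG(\sM))$. Collections are compared componentwise,
and an inclusion reverses the inequality between their functions $\eta$. In an
expression $aq+b$ it is understood that $0\le b<q$. The next two results are
\cite[Theorems 1.16 and 1.18]{SV}.

\begin{theorem}\label{pointwise}
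Let $\cG$ be a $q$-differential collection with $\eta_x(\cG)=aq+b$ at all points
of a center $Z$. Then $\cG_1^{(a)}$ is $q$-differential, and
$\eta_{x_1}(\cG_1^{(a)})\le\eta_{\pi(x_1)}(\cG)$ for all $x_1\in V_1$.
\end{theorem}

\begin{theorem}\label{modules}
\leavevmode
\begin{enumerate}
\item $\Sing(\sM,1)=\{x\in V:\eta_x(\sM)\ge q\}$.
\item Suppose that $\eta_x(\sM)=aq+b$, with $a\ge1$, at all points of a center
$Z$. For $1\le i<a$ we have $H_1\subset\Sing(\sM_1^{(i)},1)$, and
$\sM_1^{(i+1)}$ is the $1$-transform of $\sM_1^{(i)}$ under the blowup of $H_1$.
Moreover, $H_1\not\subset\Sing(\sM_1^{(a)},1)$.
\item In the setting of \textup{(2)}, $\cG(\sM_1^{(a)})\subset\cG(\sM)_1^{(a)}$.
Hence $\eta_{x_1}(\sM_1^{(a)})\ge\eta_{x_1}(\cG(\sM)_1^{(a)})$, and the points
where the right side is at least $q$ lie in $\Sing(\sM_1^{(a)},1)$.
\end{enumerate}
\end{theorem}

Finally, let $\Lambda$ be a finite set of reduced hypersurfaces of $V$, and let
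$\cL$ be an invertible ideal contained in $\cI(H)$ for each $H\in\Lambda$. A
subscript $\Lambda$ indicates the \emph{logarithmic} operators, those that
preserve every power of every such $\cI(H)$. Put
\[
\cG(\sM,\Lambda,\cL):=\big((\Diff^i_{V,\Lambda,+}(\sM):\cL^i)\big)_{1\le i<q}.
\]
Given a center, let $\Lambda_1$ consist of $H_1$ and the strict transforms of
the members of $\Lambda$. Put $\cL_1:=\cI(H_1)\cL\cO_{V_1}$, which is plainly
contained in the ideal of each member of $\Lambda_1$. The last result is
\cite[Theorem 1.20]{SV}, where normal crossings are assumed throughout.

\begin{theorem}\label{logarithmic}
\leavevmode
\begin{enumerate}
\item $\cG:=\cG(\sM,\Lambda,\cL)$ is $q$-differential and contains $\cG(\sM)$.
Hence $\eta_x(\cG)\le\eta_x(\sM)$, and the points with $\eta_x(\cG)\ge q$ lie in
$\Sing(\sM,1)$.
\item If $\eta_x(\cG)=aq+b$ at all points of a center $Z$, then
\[
\eta_{x_1}(\cG(\sM_1^{(a)},\Lambda_1,\cL_1))\le\eta_{\pi(x_1)}(\cG)
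\quad\text{for all }x_1\in V_1 .
\]
If in addition $\Lambda$ has normal crossings, and has normal crossings with
$Z$, then $\Lambda_1$ has normal crossings.
\end{enumerate}
\end{theorem}

\subsection{On the Organization of the Paper}

Section \ref{sec-diff} proves a lemma on orders of derivatives. It takes the
place of the case analysis and the iterated use of Lucas's theorem in
\cite[Lemma 3.17]{SV}.

Section \ref{sec-main} proves Theorem \ref{main}. In \cite{SV} the proof rests
on Rees's theorem that equal multiplicities force equal integral closures
\cite{Rees}, on further properties of integral closure, on a calculus of
conductors, and on a factorization of $X_1\to X$ through $X\times_VV_1$. None of
these is needed here.

Section \ref{sec-inv} proves the other three theorems. One inequality for
valuations replaces the lemmas of \cite[Sections 4 and 5]{SV} on lifting and
conjugating differential operators.

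No result of \cite{SV} is used. Besides basic facts on regular rings, their
blowups and differential operators, we quote only the formula for the
multiplicity of a module in terms of its rank, recalled in \ref{rank}.

\subsection{Historical Remarks}

The definitions and statements above are due to Sulca and Villamayor, whose
proofs are the only earlier ones that we know. We keep from \cite{SV} the use of
$q$-expansions, the choice of an index $i\ge b$ in the proof of Theorem
\ref{pointwise}, and the deduction of Theorem \ref{logarithmic} from an
inclusion of collections.

Describing $F_d(X)$ by the minimal polynomials of generators is Villamayor's
idea \cite{V14,V15}. There it is derived from Zariski's multiplicity formula and
Rees's theorem. Our observation is that applying the formula to the extension
$S[\theta]\subset B$ makes Rees's theorem unnecessary in the radicial case. The
proof that $Z$ is regular in Theorem \ref{main}(2) is a direct version of the
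argument with reductions in \cite{V15,SV}.

The existence of $p$-bases for regular local rings is studied in \cite{KN}.
Lemma \ref{key}(2) is the classical differential criterion for the order; see
\cite{Giraud,Abad}. The binomial identity behind that lemma is the monomial case
of Euler's identity for Hasse derivatives, and derivatives of polynomials that
are not $q$-th powers play a related role in \cite{Moh}. The two parts of Lemma
\ref{lifting} are versions of lemmas of Hironaka \cite[Lemma 1.5]{Hir} and of
Giraud, respectively. Differential operators are also measured along divisorial
valuations, for a different purpose, in \cite[Section 8.2]{BP}.

\section{Differential Operators and Monomials}\label{sec-diff}

In this section $(S,\m,k)$ is an $F$-finite regular local ring with fraction
field $K$, and $P$ is a prime such that $S/P$ is regular. Since $\gr_PS$ is a
polynomial ring over the domain $S/P$, the $P$-adic order $\nu_P$ extends to a
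valuation of $K$, and it agrees with the order of the local ring $S_P$.

\begin{parrafo}\label{operators}
\emph{Differential operators} \cite[16.8]{EGA}. Let $\Delta\subset S\otimes S$
be the diagonal ideal. The operators of order $\le i$ from $S$ to an $S$-module
$W$ are the maps $f\mapsto\varphi(1\otimes f)$, where
$\varphi:(S\otimes S)/\Delta^{i+1}\to W$ is $S$-linear. Orders add under
composition, operators extend uniquely to localizations, and
$D(I^n)\subset I^{n-i}$ for $D\in\Diff_S^i$ and any ideal $I$. We identify
$\Diff^i_S$ with the set of operators in $\Diff^i_K$ that preserve $S$.

Operators of order $<q$ commute with $q$-th powers, because
$1\otimes\lambda^q-\lambda^q\otimes1\in\Delta^q$. Such an operator is therefore
logarithmic along $H$ once it preserves $\cI(H)^n$ for $n<q$. As $\cO_V$ is
finite over $\cO_V^q$, it follows that the constructions of the introduction
commute with localization. So we may work with stalks.
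\end{parrafo}

\begin{parrafo}\label{expansion}
\emph{Expansions.} Choose a regular system of parameters $z_1,\dots,z_r$ with
$P=(z_1,\dots,z_c)$, and let $z_{r+1},\dots,z_N\in S$ lift a $p$-basis of $k$.
Then
\begin{equation}\label{grading}
S=\bigoplus_{\alpha\in\{0,\dots,q-1\}^N}S^qz^\alpha .
\end{equation}
Indeed, the initial forms of these monomials are a basis of the polynomial ring
$\gr_\m S$ over its subring of $q$-th powers. So the initial forms of nonzero
summands $\lambda_\alpha^qz^\alpha$ cannot cancel, and the sum is direct.
Filtering by powers of $\m$ shows also that the monomials span
$S/(z_1^q,\dots,z_r^q)$ over $S^q$. Hence they span $S$, by Nakayama's lemma.

The components of $f\in S$ in \eqref{grading} are called its \emph{terms}. The
decomposition is a grading of $S$ by $(\mathbb{Z}/q)^N$, and the ideals $P^n$
are homogeneous, being generated by monomials. Therefore
\begin{equation}\label{minimum}
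\nu_P(f)=\min\{\nu_P(u): u\text{ is a term of }f\}.
\end{equation}

By \eqref{grading}, $S\otimes_{S^q}S=S[T_1,\dots,T_N]/(T_1^q,\dots,T_N^q)$,
where $T_j=1\otimes z_j-z_j\otimes1$. So
$(S\otimes S)/\Delta^{i+1}=S[T]/(T)^{i+1}$ for $i<q$. For $|\gamma|<q$, let
$D_\gamma f$ be the coefficient of $T^\gamma$ in $1\otimes f$. Then $D_\gamma$
has order $\le|\gamma|$, and
\[
D_\gamma(\lambda^qz^\alpha)=\tbinom{\alpha}{\gamma}\lambda^qz^{\alpha-\gamma}.
\]
Moreover, every operator $E:S\to W$ of order $\le i<q$ has the form
\begin{equation}\label{universal}
E(f)=\sum_{|\gamma|\le i}D_\gamma(f)\,w_\gamma,\qquad w_\gamma\in W,\quad
w_0=E(1).
\end{equation}
\end{parrafo}

\begin{lemma}\label{key}
Let $f\in S$.
\begin{enumerate}
\item If $\nu_P(f)=aq+b$, then $\nu_P(Df)=aq$ for some $D\in\Diff^b_S$.
\item If $\nu_P(f)=n<\infty$, then $Df\notin P$ for some $D\in\Diff^n_S$.
\item For $a\ge1$ the following are equivalent:
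\begin{enumerate}
\item[(i)] $f\in S^q+P^{aq}$;
\item[(ii)] $\Diff^i_{S,+}(f)\subset P^{aq-i}$ for $1\le i<q$;
\item[(iii)] $\Diff^{q-1}_{S,+}(f)\subset P^{(a-1)q+1}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=\lambda^qz^\alpha$ be a nonzero term of $f$ with $\alpha\ne0$, and write
$\nu_P(u)=sq+b$. We claim that $\nu_P(D_\gamma f)\le sq$ for some $\gamma$ with
$0<|\gamma|<q$, and that we can take $|\gamma|=b$ if $b>0$.

Since $D_\gamma$ is homogeneous of degree $-\gamma$, the element $D_\gamma u$ is
a term of $D_\gamma f$. By \eqref{minimum} it is enough to arrange that
$\nu_P(D_\gamma u)\le sq$. If $b=0$, pick $j$ with $\alpha_j\neq0$ and
differentiate with order $\alpha_j$ in $z_j$ alone; this gives
$u/z_j^{\alpha_j}$. If $b>0$, then $\alpha_1+\dots+\alpha_c=mq+b$ for some
$m\geq0$, and in $\mathbb{F}_p[T]$ we have
\[
\prod_{j\le c}(1+T)^{\alpha_j}=(1+T^q)^m(1+T)^b .
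\]
The coefficient of $T^b$ on the right is $1$. So $\binom{\alpha}{\gamma}\ne0$ in
$\mathbb{F}_p$ for some $\gamma$ with $|\gamma|=b$ supported on the first $c$
indices, and then $\nu_P(D_\gamma u)=sq$. This proves the claim.

In (1), take the identity if $b=0$. If $b>0$, a term of least order has
$\alpha\ne0$, so the claim gives $D\in\Diff^b_S$ with $\nu_P(Df)\le aq$. The
reverse inequality holds for every such $D$. Part (2) is (1) with $q$ replaced
by a power of $p$ greater than $n$.

In (3), the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from
\ref{operators}. If (iii) holds, the claim shows that $s\ge a$ for every nonzero
term with $\alpha\ne0$. The remaining term lies in $S^q$, so (i) holds.
\end{proof}

\section{Multiplicity and Blowups of Radicial Coverings}\label{sec-main}

We first characterize the points of multiplicity $d$. We then compute the
transforms of a module and prove the main theorem.

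\subsection{Comparison with Hypersurfaces}

\begin{parrafo}\label{rank}
Let $(A,\mathfrak a)\subset(B,\n)$ be a finite extension of Noetherian local
domains of dimension $r$, with generic rank $\rho$ and residue degree $\kappa$.
By \cite[Theorem 14.8]{Mat}, the length of the $A$-module $B/\mathfrak a^nB$ is
asymptotic to $\rho\mult(A)\,n^r/r!$. That of $B/\n^n$ is asymptotic to
$\kappa\mult(B)\,n^r/r!$, by the definition of multiplicity. Since
$\mathfrak a^nB\subset\n^n$,
\begin{equation}\label{bound}
\kappa\mult(B)\le\rho\mult(A).
\end{equation}
Equality holds if there is $n_0$ with $\n^{n+n_0}\subset\mathfrak a^nB$ for all
$n$.
\end{parrafo}

\begin{proposition}\label{multiplicity}
Let $(S,\m)$ be an $F$-finite regular local ring, and let $(B,\n)$ be a ring
with $S\subset B\subset S^{1/q}$, of generic rank $d$ over $S$. Then
$\mult(B)\le d$, with equality if and only if $B^q\subset S^q+\m^q$. In the case
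of equality, $B=S+\n$ and $\theta^q\in\m^q$ for all $\theta\in\n$.
\end{proposition}

\begin{proof}
The bound is \eqref{bound} with $A=S$. Suppose that $\mult(B)=d$. Then
$\kappa=1$, that is, $B=S+\n$. Let $\theta\in\n$. Its minimal polynomial over
$K$ is $T^{q'}-g$ with $q'\mid q$, and $g\in\m$ because $S$ is normal. So
$A=S[\theta]$ is the hypersurface defined by $T^{q'}-g$ in the regular local
ring $S[T]_{(\m,T)}$. Its multiplicity is the order of this equation, and
\eqref{bound} gives
\[
d=\mult(B)\le\frac{d}{q'}\,\min\{q',\nu_\m(g)\}.
\]
Hence $g\in\m^{q'}$ and $\theta^q\in\m^q$. It follows that
$B^q\subset S^q+\m^q$.

Conversely, this inclusion lets us write $B=S[\theta_1,\dots,\theta_s]$ with
$\theta_j^q\in\m^q$. Then $\kappa=1$ and $\n=(\m,\theta_1,\dots,\theta_s)$.
Since $\theta_j^{n}\in\m^{q\lfloor n/q\rfloor}B$, we have
$\n^{n+sq}\subset\m^nB$ for all $n$. So \eqref{bound} is an equality for $A=S$.
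\end{proof}

\subsection{Proof of the Main Theorem}

From now on, given $x\in V$, we put $(S,\m)=\cO_{V,x}$ and $M=\sM_x$. If $x$
lies on $Z$, we put $P=\cI(Z)_x$. When $Z$ is regular, the part of $V_1$ over
$\Spec(S)$ is covered by the spectra of the regular rings $S[P/t]$, with
$0\ne t\in P$, and $t$ is an equation of $H_1$ on this chart. Away from $Z$ the
assertions about blowups are trivial.

\begin{lemma}\label{transform}
Let $x$ lie on a center $Z$, and suppose that $M\subset S^q+P^{aq}$. Write
\begin{equation}\label{generators}
S^q+M=S^q+S^qf_1+\dots+S^qf_s,\qquad f_j\in P^{aq}.
\end{equation}
For $0\le i\le a$, the module $\sM_1^{(i)}$ is generated on the chart $S[P/t]$
by $1$ and the elements $f_j/t^{iq}$.
\end{lemma}

\begin{proof}
These elements lie in $\sM_1^{(i)}$. Conversely, suppose that
$t^{iq}g=\lambda^q+\sum\lambda_j^qf_j$ with $g,\lambda,\lambda_j\in S[P/t]$.
Then $(\lambda/t^i)^q\in S[P/t]$, so $\lambda/t^i\in S[P/t]$ by normality. Thus
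$g=(\lambda/t^i)^q+\sum\lambda_j^qf_j/t^{iq}$ is a combination of the required
form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(B,\n)$ be the local ring of $X$ at the point over $x$, so that
$B^q=S^q[M]$.

(1) Since $S^q+\m^q$ is a ring, it contains $B^q$ if and only if it contains
$M$. So Proposition \ref{multiplicity} gives the bound on the multiplicity and
the first equality. The second equality is Lemma \ref{key}(3) with $P=\m$ and
$a=1$.

(2) Let $x\in Z$ and let $Q\subset B$ be the ideal of $Y$, so that $P=Q\cap S$.
Assume (b). Choose $f_j$ as in \eqref{generators} with $a=1$, and put
$\theta_j=f_j^{1/q}$. Then $\theta_j\in Q$, whence
\begin{equation}\label{presentation}
B=S[\theta_1,\dots,\theta_s],\qquad Q=(P,\theta_1,\dots,\theta_s),\qquad
B/Q=S/P .
\end{equation}
So $Y$ is regular, and it lies in $F_d(X)$ by (1).

Assume (a), and let $\mathfrak r$ be the maximal ideal of the regular local ring
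$R=B/Q$. The classes in $\mathfrak r/\mathfrak r^2$ of the elements of $\m$ are
linear forms in the polynomial ring $\gr_{\mathfrak r}R$, so they generate a
prime ideal. By Proposition \ref{multiplicity}, this ideal contains the $q$-th
power of every linear form, hence every linear form. Thus
$\mathfrak r=\m R+\mathfrak r^2$, and $\mathfrak r=\m R$ by Nakayama's lemma.
As $B=S+\n$, we get $R=S/P+\m R$, and Nakayama's lemma now gives $R=S/P$. So $Z$
is regular. By (1) we have $\Diff^{q-1}_{S,+}(M)\subset P$, and Lemma
\ref{key}(3) yields $M\subset S^q+P^q$.

(3) Consider the inclusion of the Rees algebra of $Z$ in that of $Y$. By
\eqref{presentation}, its stalk at $x\in Z$ is
\[
S[PT]\subset B[QT]=S[PT][\theta_j,\theta_jT: 1\le j\le s].
\]
Since $(\theta_jT)^q=f_jT^q\in(PT)^q$, a prime that contains $PT$ contains $QT$.
So the inclusion defines a morphism $\delta_1:X_1\to V_1$ over $\delta$. It is
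the only one, because $X_1$ is integral and $\pi$ is separated and birational.
The preimage of the chart $S_1=S[P/t]$ is the spectrum of
\[
B[Q/t]=S_1[\theta_1/t,\dots,\theta_s/t]
=\big(S_1^q[f_1/t^q,\dots,f_s/t^q]\big)^{1/q}.
\]
By Lemma \ref{transform}, this is the covering attached to $\sM_1^{(1)}$.
\end{proof}

\section{On the Pointwise Inequalities}\label{sec-inv}

Given a center $Z$ and a point $x_1\in H_1$, we keep the notation of the
previous section for $x=\pi(x_1)$. We put $S_1=\cO_{V_1,x_1}$, and we choose
$t\in P$ with $PS_1=tS_1$. The valuation of the prime $tS_1$ is $\nu_P$. The
prime $P$ itself is a point of $Z$, so a hypothesis on $\eta$ along $Z$ gives
lower bounds for $\nu_P$.

\subsection{Operators in Codimension One}

\begin{parrafo}\label{codimone}
For $D\in\Diff^j_S$ and $g\in K$ we have
\begin{equation}\label{loss}
\nu_P(Dg)\ge\nu_P(g)-j .
\end{equation}
Indeed, $D$ commutes with $q'$-th powers when $q'>j$ is a power of $p$, and
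multiplying by one of them brings $g$ into $S$, where \ref{operators} applies.
In particular, \eqref{loss} holds for the valuation $\nu_\p$ of each height one
prime $\p$, as we see by passing to $S_\p$.

Since $S$ is normal, $S$ and the powers of the ideal of a reduced hypersurface
are cut out by the valuations $\nu_\p$. So an operator $E\in\Diff^j_K$ belongs
to $\Diff^j_{S,\Lambda}$ if and only if
\begin{itemize}
\item $E(S_\p)\subset S_\p$ for every height one prime $\p$, and
\item $\nu_\p(Eg)\ge\nu_\p(g)$ for all $g\in K$ when $\p$ is a component of a
member of $\Lambda$.
\end{itemize}
For the necessity, clear denominators with $q'$-th powers as before. Note that
the inequality in the second condition implies the inclusion in the first. The
same criterion holds for $S_1$ and $\Lambda_1$.
\end{parrafo}

\begin{lemma}\label{lifting}
\leavevmode
\begin{enumerate}
\item Let $h$ generate $\cL_x$, and let $D\in\Diff^j_S$. Then
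$h^{i+j}\circ D\circ h^{-i}\in\Diff^j_{S,\Lambda}$ for all $i\ge0$.
\item Let $D\in\Diff^j_{S,\Lambda}$. Then $t^j\circ D$ and $D\circ t^j$ belong
to $\Diff^j_{S_1,\Lambda_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply \ref{codimone} to the operator $E$ in question.

(1) If $h\in\p$, then \eqref{loss} gives
$\nu_\p(Eg)\ge\nu_\p(g)+j\nu_\p(h)-j\ge\nu_\p(g)$. If $h\notin\p$, then $\p$ is
not a component of a member of $\Lambda$, and $E$ preserves $S_\p$ because $D$
does.

(2) At the prime $tS_1$, \eqref{loss} gives $\nu_P(Eg)\ge\nu_P(g)$. At any other
height one prime of $S_1$, the element $t$ is a unit, and $\pi$ is a local
isomorphism that carries $\Lambda_1$ to $\Lambda$. There $E$ inherits the
required condition from $D$.
\end{proof}

\subsection{Collections and Their Transforms}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Write $I_i=(\cI_i)_x$. Let $E\in\Diff^j_{S_1}$ with $i+j<q$, and let $u\in S_1$.
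Applying \eqref{universal} to the operator $f\mapsto E(uf)$ from $S$ to $S_1$,
we obtain $E(I_iS_1)\subset I_{i+j}S_1$. Since $E$ commutes with $t^{aq}$, the
collection $\cG_1^{(a)}$ is $q$-differential.

Choose $i$ and $f\in I_i$ with $\nu_x(f)+i=aq+b$. We may assume that $i\ge b$.
Indeed, if $i<b$, Lemma \ref{key}(1) for $\m$ gives $D\in\Diff_S^{b-i}$ with
$\nu_x(Df)=aq$, and we replace $(f,i)$ by $(Df,b)$. Thus $n:=\nu_x(f)\le aq$.
The hypothesis at the point $P$ gives $f\in P^n$. So $g=f/t^n$ lies in $S_1$,
and $t^{aq}g=t^{aq-n}f\in I_iS_1$.

By Lemma \ref{key}(2) for $\m$, there is $D\in\Diff^n_S$ such that $Df$ is a
unit. The operator $D\circ t^n$ belongs to $\Diff^n_{S_1}$, by Lemma
\ref{lifting}(2) with $\Lambda=\emptyset$, and it sends $g$ to this unit. Hence
$\nu_{x_1}(g)\le n$, and $\eta_{x_1}(\cG_1^{(a)})\le n+i=aq+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
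(1) This is the equivalence of (ii) and (iii) in Lemma \ref{key}(3), with $P=\m$
and $a=1$.

(2) The same lemma gives $M\subset S^q+P^{aq}$, so Lemma \ref{transform}
applies. For $i<a$ we have $f_j/t^{iq}\in t^qS_1$, and hence
$H_1\subset\Sing(\sM_1^{(i)},1)$. The assertion on the $1$-transform is
immediate from the definitions.

Suppose that a generic point $x_1$ of $H_1$ lies in $\Sing(\sM_1^{(a)},1)$. By
Theorem \ref{main}(1) for $V_1$, we have $f_j\in K^q+t^{(a+1)q}S_1$. Then
\eqref{loss} gives $\nu_P(Df_j)\ge(a+1)q-i$ for all $D\in\Diff^i_{S,+}$ and
$i<q$. So $\eta(\sM)\ge(a+1)q$ at the point $P$ of $Z$, a contradiction.

(3) For $E\in\Diff^i_{S_1,+}$ with $i<q$, formula \eqref{universal} gives
$t^{aq}E(f_j/t^{aq})=E(f_j)\in\Diff^i_{S,+}(M)S_1$. By Lemma \ref{transform},
this is the stated inclusion. The rest follows from it and from (1).
\end{proof}

\subsection{The Logarithmic Case}

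\begin{proof}[Proof of Theorem \ref{logarithmic}]
Let $h$ generate $\cL_x$, and put $J_i=\Diff^i_{S,\Lambda,+}(M)$ for
$1\le i<q$.

(1) Suppose that $h^ig\in J_i$, and let $D\in\Diff^j_S$ with $i+j<q$. The
operator $E=h^{i+j}\circ D\circ h^{-i}$ is logarithmic by Lemma
\ref{lifting}(1). So
\[
h^{i+j}Dg=E(h^ig)\in E(J_i)\subset J_{i+j},
\]
which says that $\cG$ is $q$-differential. The same lemma with $i=0$ gives
$h^j\Diff^j_{S,+}(M)\subset J_j$, that is, $\cG(\sM)\subset\cG$. The last
assertion follows from Theorem \ref{modules}(1).

(2) By (1) we have $\eta(\sM)\ge aq$ along $Z$. So $M\subset S^q+P^{aq}$, by
Lemma \ref{key}(3) if $a\geq1$ and trivially if $a=0$. Choose $f_j$ as in
\eqref{generators}, and let $J_i'$ be the stalk of
$\Diff^i_{V_1,\Lambda_1,+}(\sM_1^{(a)})$ at $x_1$. For
$D\in\Diff^i_{S,\Lambda,+}$, Lemma \ref{lifting}(2) gives
\[
t^iDf_j=t^{aq}\,(t^i\circ D)(f_j/t^{aq})\in t^{aq}J_i' .
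\]
Hence $t^iJ_iS_1\subset t^{aq}J_i'$. Now let $g\in S_1$ satisfy
$t^{aq}g\in(J_i:h^i)S_1$. Then $t^{aq}(ht)^ig\in t^iJ_iS_1\subset t^{aq}J'_i$,
so $(ht)^ig\in J_i'$. Since $ht$ generates $\cL_1$ at $x_1$, we have shown that
\[
\cG_1^{(a)}\subset\cG(\sM_1^{(a)},\Lambda_1,\cL_1).
\]
The inequality now follows from Theorem \ref{pointwise}.

The assertion on normal crossings is the usual one. Take parameters with
$P=(z_1,\dots,z_c)$ such that each member of $\Lambda$ through $x$ is defined by
one of them, and with $t=z_1$. Each member of $\Lambda_1$ through $x_1$ is then
defined by one of $z_1,z_2/z_1,\dots,z_c/z_1,z_{c+1},\dots,z_r$. Those of these
functions that vanish at $x_1$ are part of a regular system of parameters,
because $S[P/z_1]/(z_1)$ is the polynomial ring over $S/P$ in
$z_2/z_1,\dots,z_c/z_1$.
\end{proof}

\end{document}
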